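\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sol}{\mathcal{S}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\Hyp}{\operatorname{Hyp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\loc}{\mathrm{loc}}

\title[The solution map for hyperbolic polynomials]{Sobolev continuity and sharp H\"older stability of the solution map for hyperbolic polynomials}
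\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the map that sends a family of hyperbolic polynomials of degree $d\ge2$ to its increasingly ordered roots. We prove that it takes bounded $W^{d,p}$ coefficients continuously to $W^{1,q}_{\loc}$ roots if and only if $q\le dp$, $q<\infty$, and $(d,p,q)\ne(2,1,2)$. In particular, it is continuous on $C^{d-1,1}$; previously this was known on $C^d$. We also determine its modulus of continuity. On bounded sets of coefficients of H\"older class $s>d$, the map is H\"older continuous into $W^{1,q}_{\loc}$ with the optimal exponent $\min\{\frac1{dq},\frac1d-\frac1s\}$. For $s=d$ it is not uniformly continuous. These results answer two questions of Parusi\'nski and Rainer.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The roots of a polynomial are usually much less regular than its coefficients. For \emph{hyperbolic} polynomials, that is, monic polynomials without nonreal roots, the loss is described by a theorem of Bronshtein \cite{Br}: in degree $d$, coefficients of class $C^{d-1,1}$ produce locally Lipschitz roots. The quadratic case amounts to Glaeser's inequality \cite{Gl}. Other proofs were found by Wakabayashi \cite{Wa} and, with uniform bounds, by Parusi\'nski and Rainer \cite{PR15}. The survey \cite{PR23} describes the history and the applications.

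The stability of Bronshtein's theorem was studied by Parusi\'nski and Rainer in \cite{PR24a}. They proved that convergence of the coefficients in $C^d$ forces convergence of the ordered roots in $W^{1,q}_{\loc}$ for every $q<\infty$. They asked whether $C^{d-1,1}$ is enough \cite[Question 1.7]{PR24a}, and whether the dependence is uniformly continuous with an effective modulus \cite[Question 1.5]{PR24a}. Related results have been obtained for complex polynomials \cite{PR24b,PR26b} and for Hermitian and normal matrices \cite{PR26a}. For hyperbolic polynomials, the $C^d$ theorem is still the one recorded in \cite[Theorem 1.4]{PR26b}.

This paper answers both questions, in each case with the full range of exponents.

\subsection{Hyperbolic polynomials and the solution map}

A vector $\sa=(a_1,\dots,a_d)\in\R^d$ stands for the polynomial
\[
P_\sa(Z)=Z^d+a_1Z^{d-1}+\dots+a_d .
\]
The hyperbolic polynomials form a closed set $\Hyp(d)\subseteq\R^d$. Listing the roots in increasing order gives a continuous map $\la^\uparrow:\Hyp(d)\to\R^d$. The \emph{solution map} acts on $\Hyp(d)$-valued functions by
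\[
\sol(\sa):=\la^\uparrow\circ\sa .
\]

Let $U\subseteq\R^m$ be open and $K\subseteq\Hyp(d)$. We write $W^{d,p}_{\loc}(U,K)$ for the set of maps in $W^{d,p}_{\loc}(U,\R^d)$ with values in $K$, and give it the induced topology. For $s>0$ we put
\[
\cC^s:=C^{\ell,\alpha},\qquad\text{where } s=\ell+\alpha,\quad \ell\in\{0,1,2,\dots\},\quad 0<\alpha\le1 .
\]
Thus $\cC^d=C^{d-1,1}$.

\subsection{The main results}

\begin{definition}
Let $d\ge2$. A pair $(p,q)\in[1,\infty]^2$ is \emph{$d$-admissible} if
\[
q\le dp,\qquad q<\infty,\qquad (d,p,q)\ne(2,1,2).
\]
\end{definition}

\begin{theorem}\label{t:A}
Let $d\ge2$, let $U\subseteq\R^m$ be open, and let $K\subseteq\Hyp(d)$ be compact. If $(p,q)$ is $d$-admissible, then
\[
\sol:W^{d,p}_{\loc}(U,K)\to W^{1,q}_{\loc}(U,\R^d)
\]
is well defined, bounded, and continuous. If also $p<\infty$, then for open sets $U_0\Subset U_1\Subset U$,
\begin{equation}\label{e:A}
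\int_{U_0}|\nabla\sol(\sa)|^q\le C\Big(1+\int_{U_1}|\nabla^d\sa|^p\Big),\qquad C=C(d,p,q,K,U_0,U_1).
\end{equation}
If $(p,q)$ is not $d$-admissible, then for $U=(-1,1)^m$ and suitable $K$ the map is not well defined or not continuous.
\end{theorem}

If $dp>m$, and in particular for one parameter, the Sobolev embedding theorem allows us to replace $K$ by $\Hyp(d)$. If $dp<m$, this is not possible; see Remark~\ref{r:unb}.

For $d=2$ and $1<p<\infty$, the $W^{1,2p}$ regularity of the roots goes back to the theorem of Lions and Villani on square roots \cite{LV}. For $d\ge3$ and $p<\infty$, already the regularity statement appears to be new. Note that the endpoint $W^{d,1}\to W^{1,d}$ holds in every degree $d\ge3$, although it fails for $d=2$.

The case $p=\infty$ answers \cite[Question 1.7]{PR24a} and contains \cite[Theorem 1.1]{PR24a}.

\begin{corollary}\label{c:Lip}
The map $\sol:C^{d-1,1}(U,\Hyp(d))\to W^{1,q}_{\loc}(U,\R^d)$ is continuous for all $1\le q<\infty$.
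\end{corollary}

The second theorem answers \cite[Question 1.5]{PR24a}. It makes no assumption on the multiplicities of the roots.

\begin{theorem}\label{t:B}
Let $d\ge2$ and $1\le q<\infty$, and let $U_0\Subset U_1\Subset U\subseteq\R^m$ be open.
\begin{enumerate}
\item Let $s>d$ and
\[
\theta:=\min\Big\{\frac1q,\,1-\frac ds\Big\}.
\]
If $\sa,\sfb\in\cC^s(U,\Hyp(d))$ have $\cC^s(\overline U_1)$ norm at most $M$, then
\begin{equation}\label{e:B}
\|\sol(\sa)-\sol(\sfb)\|_{W^{1,q}(U_0)}
\le C\,\|\sol(\sa)-\sol(\sfb)\|_{L^\infty(U_1)}^{\theta}
\le C'\,\|\sa-\sfb\|_{L^\infty(U_1)}^{\theta/d},
\end{equation}
where $C,C'$ depend only on $d,s,q,M,U_0,U_1$.
\item The exponents $\theta$ and $\theta/d$ cannot be increased, even if $\sa-\sfb$ is measured in a $C^k$ norm with $k$ arbitrarily large.
\item As a map into $W^{1,q}_{\loc}$, $\sol$ is not uniformly continuous on bounded subsets of $C^d$.
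\end{enumerate}
\end{theorem}

For $s<d$, the roots need not even have bounded variation (Example~\ref{x:1}). So the behavior of $\sol$ is now known on the whole H\"older scale.

\begin{remark}
The two questions in \cite{PR24a} also concern the targets $C^{0,\alpha}$, $0\le\alpha<1$. This part is elementary. Interpolating between \eqref{e:Ost} and Theorem~\ref{t:Br} gives, on bounded subsets of $C^{d-1,1}$,
\[
\|\sol(\sa)-\sol(\sfb)\|_{C^{0,\alpha}(\overline U_0)}\le C\,\|\sa-\sfb\|_{L^\infty(U_1)}^{(1-\alpha)/d}.
\]
The exponent is sharp by Example~\ref{x:3}.
\end{remark}

Both theorems reduce to one parameter. There we use induction on the degree by splitting, with separate treatment of the set where all roots coincide; this scheme comes from \cite{PR15,PR24a}. For Theorem~\ref{t:A}, we prove a scale-invariant Sobolev version of Bronshtein's theorem and deduce continuity from that bound alone. For Theorem~\ref{t:B}, we decompose the interval according to the spread of the roots. The pieces would add up to a logarithmic loss. We remove it by showing that the roots are almost linear on most pieces.

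\subsection{Applications}

Section~\ref{s:app} contains stability in fractional Sobolev spaces of order larger than one, a rate of convergence for the area of the graphs of the roots, and a modulus of continuity for the eigenvalues of smooth Hermitian matrices. In Section~\ref{s:mult}, the degree is replaced by the maximal multiplicity.

\subsection{On the optimality of the results}\label{s:opt}

The following examples live on $(-1,1)$. For $m>1$, regard them as functions of the first variable.

Let $H$ be the monic Chebyshev polynomial of degree $d\ge2$. It has simple real roots and $H(-Z)=(-1)^dH(Z)$. Fix $u_0>0$ such that $H+u$ has $d$ simple real roots for $|u|\le u_0$, and let $\Phi(u)\in\R^d$ list them increasingly. Then $\Phi$ is analytic and $\Phi_i'=-1/H'(\Phi_i)\ne0$. For $\rho>0$ and $|u|\le u_0$, the polynomial
\begin{equation}\label{e:model}
\rho^dH(Z/\rho)+\rho^du
\end{equation}
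has the ordered roots $\rho\,\Phi(u)$. The coefficients of $\rho^dH(Z/\rho)$ are polynomials in $\rho^2$.

\begin{example}\label{x:1}
This example is in the spirit of those in \cite{GG}. Take $\rho=|x|^n$ and $u=u_0\sin(|x|^{-\beta})$ in \eqref{e:model}, where $n\ge1$ is an integer and $\beta>0$. The $k$-th derivative of $\rho^du$ is $O(|x|^{nd-k(1+\beta)})$. Up to a bounded error, the derivative of each root has size $|x|^{n-1-\beta}|\cos(|x|^{-\beta})|$.

If $dp<q<\infty$, choose $n=1$ and $\beta=1/q$. Then the coefficients are in $W^{d,p}$, and the roots are not in $W^{1,q}_{\loc}$.

If $s<d$, choose $\beta=n$ so large that $s<nd/(n+1)$. Then the coefficients are in $\cC^s$, and the roots have infinite variation near $0$.
\end{example}

\begin{example}\label{x:2}
Let $g(x)=|x|/L(x)$, where $L(x)=\log(e/|x|)$. Then $g'$ is continuous and $g''=|x|^{-1}(L^{-2}+2L^{-3})$, so $g\in W^{2,1}$. But $|(\sqrt g)'|^2\ge(4|x|L)^{-1}$. Hence the roots of $Z^2-g$ are not in $W^{1,2}_{\loc}$.
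\end{example}

The next two examples adapt to degree $d$ the avoided crossing of \cite[Example 1.12]{PR24a} and the oscillating matrices of \cite[Section 1.3]{PR26a}. In both, $\ep>0$ is small, $\sfb_\ep-\sa_\ep$ is a \emph{constant} vector of length comparable to $\ep^d$, and $f_\ep:=\sol(\sfb_\ep)-\sol(\sa_\ep)$ is $O(\ep)$.

\begin{example}\label{x:3}
Let $\rho=(x^2+\ep^2)^{1/2}$. Define $\sa_\ep$ by $u=0$ and $\sfb_\ep$ by $u=u_0\ep^d\rho^{-d}$. The two curves converge in $C^\infty$ to the same limit as $\ep\to0$. We have $f_\ep(x)=\ep F(x/\ep)$ with
\[
F(y)=(1+y^2)^{1/2}\big(\Phi(u_0(1+y^2)^{-d/2})-\Phi(0)\big).
\]
The function $F$ is not constant, since $F(0)\ne0$ and $F(y)\to0$ as $|y|\to\infty$. So, on any fixed neighborhood of $0$,
\[
\|f_\ep'\|_{L^q}\ge c\,\ep^{1/q}\qquad(1\le q\le\infty).
\]
\end{example}

\begin{example}\label{x:4}
Let $s\ge d$, $\rho=\ep$, and $v(y)=\frac{u_0}2\sin y$. Define $\sa_\ep$ by $u=v(x\ep^{-d/s})$ and $\sfb_\ep$ by $u=v(x\ep^{-d/s})+\frac{u_0}2$. These curves are bounded in $\cC^s$ and in $C^d$. We have $f_\ep(x)=\ep G(x\ep^{-d/s})$ with the periodic function $G=\Phi(v+\frac{u_0}2)-\Phi(v)$.

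If $G_1$ were equal to a constant $\sigma$, then $H(z+\sigma)=H(z)-\frac{u_0}2$ would hold on an interval, hence identically. This is impossible for $d\ge2$. So, on any fixed interval,
\[
\|f_\ep'\|_{L^1}\ge c\,\ep^{1-d/s}.
\]
\end{example}

\subsection{Structure of the paper}

Sections~\ref{s:fs} and~\ref{s:hyp} collect tools on function spaces and on hyperbolic polynomials. Section~\ref{s:Br} contains three variants of Bronshtein's theorem. The one-parameter results are proved in Section~\ref{s:tech}, and Theorems~\ref{t:A} and~\ref{t:B} are deduced in Section~\ref{s:main}. The last two sections give the consequences announced above.

\subsection{Notation}

We write $|\cdot|$ for the Euclidean norm and for the length of an interval. We put $I(x,h)=(x-h,x+h)$, and $cI=I(x,ch)$ if $I=I(x,h)$. The relation $A\lesssim B$ means $A\le CB$, where $C$ depends only on the degree, the exponents, and the fixed constants (such as $M$) in the statement being proved. The relation $A\approx B$ means $A\lesssim B\lesssim A$. Pointwise bounds for derivatives of roots are meant almost everywhere.

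\section{Function spaces}\label{s:fs}

\subsection{Scale-invariant norms}

From now on, $X$ is one of the classes $\cC^s$ with $s\ge1$, or $W^{k,p}$ with $k\ge2$ and $p<\infty$. For a bounded open interval $I$, the space $X(I)$ is $C^{\ell,\alpha}(\overline I)$ or $W^{k,p}(I)$, respectively. Its elements are Lipschitz.

Let $\|f\|_{X,I}$ be the norm of $f\circ\varphi$ in $X((-1,1))$, where $\varphi:(-1,1)\to I$ is the increasing affine bijection. The top-order part of this norm is
\[
|f|_{X,I}:=|I|^{s}\,|f^{(\ell)}|_{C^{0,\alpha}(\overline I)},\qquad\text{respectively}\qquad
|f|_{X,I}:=|I|^{k-1/p}\,\|f^{(k)}\|_{L^p(I)} .
\]
The usual interpolation inequality for intermediate derivatives reads
\begin{equation}\label{e:int}
\|f\|_{X,I}\approx\|f\|_{L^\infty(I)}+|f|_{X,I}.
\end{equation}
In particular, $\|f\|_{X,J}\lesssim\|f\|_{X,I}$ for $J\subseteq I$.

\begin{lemma}\label{l:comp}
The space $X((-1,1))$ is a Banach algebra. If $\Psi:\R^d\to\R^e$ is smooth, then $f\mapsto\Psi\circ f$ is bounded and Lipschitz on bounded subsets of $X((-1,1))^d$.
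\end{lemma}

\begin{proof}
The algebra property and the boundedness follow from the formulas of Leibniz and Fa\`a di Bruno. For the Lipschitz bound, apply them to $\Psi(f)-\Psi(g)=\int_0^1D\Psi(g+t(f-g))\,dt\cdot(f-g)$.
\end{proof}

\subsection{Covering lemmas}

\begin{lemma}\label{l:cover}
Let $E\subseteq\R$ be bounded, let $t:E\to(0,\infty)$ be $\frac12$-Lipschitz, and let $0<c<1$. There are countably many intervals $I_\nu=I(x_\nu,t(x_\nu))$, $x_\nu\in E$, such that the $cI_\nu$ cover $E$ and no point lies in more than $N(c)$ of the $I_\nu$.
\end{lemma}

\begin{proof}
By Vitali's lemma, we can arrange that the $cI_\nu$ cover $E$ and the $\frac c5I_\nu$ are disjoint. If two of the $I_\nu$ meet, then the ratio of their lengths is at most $3$. This bounds the overlap.
\end{proof}

The next lemma turns a bound at unit size into a linear bound.

\begin{lemma}\label{l:lin}
Let $\kappa>1$, $0<c<1$, and $I=(-1,1)$. Let $f,F\ge0$ be measurable on $I$, with $f$ integrable. Assume that, for all open intervals $J\subseteq I$,
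\[
|J|^{\kappa-1}\int_Jf\le1\quad\Longrightarrow\quad\int_{cJ}F\le|J|^{1-\kappa}.
\]
Then $\int_{\frac12I}F\le C(\kappa,c)\big(1+\int_If\big)$.
\end{lemma}

\begin{proof}
Cut $I$ from left to right into intervals $J_1,\dots,J_n$ such that $|J_i|^{\kappa-1}\int_{J_i}f\le\frac12$, with equality for $i<n$. The process stops, because equality bounds $|J_i|$ from below. Put
\[
t(x):=\tfrac14\min\Big\{\tfrac12,\ \min_{i<n}\big(|J_i|+\dist(x,J_i)\big)\Big\}.
\]
This function is positive and $\frac14$-Lipschitz.

Let $x\in\frac12I$ and $J=I(x,t(x))\subseteq(-\frac58,\frac58)$. If $J$ meets $J_i$ with $i<n$, then $|J_i|\ge3t(x)>|J|$. If $J$ meets $J_n$, then $|J_n|\ge\frac38>|J|$. So $J$ meets at most two of the $J_i$, and $\int_Jf\le|J|^{1-\kappa}$. The assumption gives
\[
\int_{cJ}F\le|J|^{1-\kappa}\lesssim\int_Jt^{-\kappa}.
\]
By Lemma~\ref{l:cover}, and since $\kappa>1$,
\[
\int_{\frac12I}F\lesssim\int_It^{-\kappa}\lesssim1+\sum_{i<n}|J_i|^{1-\kappa}\le1+2\int_If.\qedhere
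\]
\end{proof}

\begin{lemma}\label{l:Rolle}
Let $k\ge0$ and $g\in C^k((-1,1))$ with $M^{-1}\le|g^{(k)}|\le M$. There is a set $\Sigma\subseteq[-1,1]$, containing $\pm1$ and of cardinality at most $k^2+2$, with the following property. If $x\in(-1,1)$ and $\de(x):=\dist(x,\Sigma)>0$, then
\[
|g(x)|\gtrsim\de(x)^k\qquad\text{and}\qquad|g(y)|\approx|g(x)|\quad\text{for }|y-x|\le\tfrac12\de(x).
\]
\end{lemma}

\begin{proof}
Let $\Sigma$ consist of $\pm1$ and the zeros of $g,g',\dots,g^{(k-1)}$. Rolle's theorem bounds its cardinality. We prove the two assertions for $g^{(i)}$, with exponent $k-i$, by downward induction on $i$. They are clear for $i=k$.

Assume them for $i+1$. Neither $g^{(i)}$ nor $g^{(i+1)}$ vanishes on $I(x,\de(x))$. Integrate $g^{(i+1)}$ from $x$ over the distance $\frac12\de(x)$, in the direction in which $|g^{(i)}|$ decreases. This gives
\[
|g^{(i)}(x)|\gtrsim\de(x)\,|g^{(i+1)}(x)|,
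\]
and hence the lower bound. It also gives $|(\log|g^{(i)}|)'|\lesssim1/\de$ off $\Sigma$, which implies the second assertion.
\end{proof}

\section{Hyperbolic polynomials}\label{s:hyp}

\subsection{Size and Tschirnhausen form}

We use the classical H\"older estimate
\begin{equation}\label{e:Ost}
|\la^\uparrow(\sa)-\la^\uparrow(\sfb)|\le C(d,R)\,|\sa-\sfb|^{1/d}\qquad(\sa,\sfb\in\Hyp(d),\ |\sa|,|\sfb|\le R);
\end{equation}
see \cite[Lemma 6.4]{PR24b} and \cite[Lemma 7.1]{PR24a}.

The \emph{size} of a curve $\sa\in X(I,\Hyp(d))$ is
\[
[\sa]_{X,I}:=\max_{1\le j\le d}\|a_j\|_{X,I}^{1/j}.
\]
Multiplying the roots by $t>0$ replaces $a_j$ by $t^ja_j$, so it multiplies the size by $t$. Together with an affine change of the parameter, this lets us normalize to $I=(-1,1)$ and $[\sa]_{X,I}\le1$.

Let $\Hyp_T(d)=\{\sa\in\Hyp(d):a_1=0\}$ be the set of polynomials in \emph{Tschirnhausen form}. The substitution $Z\mapsto Z-a_1/d$ maps $\Hyp(d)$ to $\Hyp_T(d)$ and is polynomial in the coefficients. It adds $a_1/d$ to each root, so it projects the root vector orthogonally onto the hyperplane of vectors with sum zero.

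For a curve $\sa$ in $\Hyp_T(d)$ with $\la=\sol(\sa)$, we always write
\[
\ga:=|\la|,\qquad\text{so that}\qquad\ga^2=-2a_2\quad\text{and}\quad|a_j|\lesssim\ga^j .
\]
By \eqref{e:int},
\begin{equation}\label{e:size}
[\sa]_{X,I}\lesssim\sup_I\ga+\max_j|a_j|_{X,I}^{1/j}.
\end{equation}
Since the roots sum to zero, $\la_d-\la_1\ge d^{-1/2}\ga$. So, for $d\ge2$, at each point there is an index $e<d$ with
\begin{equation}\label{e:gap}
\la_{e+1}-\la_e\ge d^{-3/2}\ga .
\end{equation}

\subsection{Splitting}

\begin{lemma}\label{l:Psi}
Let $1\le e<d$ and $R,\sigma>0$. There is a smooth map $(\Psi_1,\Psi_2):\R^d\to\R^e\times\R^{d-e}$ with the following property. If $\sa\in\Hyp(d)$, $|\sa|\le R$, and $\la^\uparrow_{e+1}(\sa)-\la^\uparrow_e(\sa)\ge\sigma$, then $\Psi_1(\sa)$ and $\Psi_2(\sa)$ are hyperbolic and
\[
\la^\uparrow(\sa)=\big(\la^\uparrow(\Psi_1(\sa)),\la^\uparrow(\Psi_2(\sa))\big).
\]
\end{lemma}

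\begin{proof}
Consider the open set of all $\sa\in\R^d$ for which $e$ of the complex roots have strictly smaller real part than all the others. The two groups of roots define coprime real factors of $P_\sa$. By the inverse function theorem, these factors depend analytically on $\sa$; see \cite[Lemma 3.3]{PR24a}. The vectors $\sa$ in the statement form a compact subset of this open set. Multiply by a cutoff function that equals $1$ on this subset.
\end{proof}

\begin{lemma}\label{l:split}
Let $d\ge2$ and $M\ge1$. There is $c=c(d,X,M)\in(0,1)$ such that the following holds. Let $I=I(x,h)$ and $\sa\in X(I,\Hyp_T(d))$, with $\ga(x)>0$ and $[\sa]_{X,I}\le M\ga(x)$. Then
\[
\sol(\sa)=(\sol(\sa^1),\sol(\sa^2))\quad\text{on }cI,
\]
where $\sa^1,\sa^2$ are curves of hyperbolic polynomials of degree $<d$ and $[\sa^i]_{X,cI}\lesssim\ga(x)$.

If $\sfb\in X(I,\Hyp_T(d))$ satisfies $[\sfb]_{X,I}\le M\ga(x)$ and $|\sol(\sa)(x)-\sol(\sfb)(x)|\le c\ga(x)$, then $\sfb$ splits on $cI$ with the same degrees and the same bound.
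\end{lemma}

\begin{proof}
Normalize to $I=(-1,1)$ and $\ga(0)=1$, and choose $e$ as in \eqref{e:gap} at $0$. The curves $\sa,\sfb$ are bounded and Lipschitz, with constants $\lesssim1$. By \eqref{e:Ost}, if $c$ is small, then the $e$-th gap of both curves is at least $\frac12d^{-3/2}$ on $cI$. Apply Lemmas~\ref{l:Psi} and~\ref{l:comp}.
\end{proof}

\section{Bronshtein's theorem and three variants}\label{s:Br}

\subsection{Bronshtein's theorem}

We use the version with uniform bounds from \cite{PR15}; it is a rescaling of \cite[Theorem 4.1]{PR24a}.

\begin{theorem}\label{t:Br}
If $\sa\in\cC^d(I,\Hyp(d))$, then $\sol(\sa)$ is locally Lipschitz on $I$ and, for $0<\tau<1$,
\[
|\sol(\sa)'|\le C(d,\tau)\,|I|^{-1}\,[\sa]_{\cC^d,I}\quad\text{on }\tau I .
\]
\end{theorem}

The size on the right may be taken in any class $X$ that embeds in $\cC^d$. This includes $\cC^s$ for $s\ge d$ and $W^{k,p}$ for $k>d$.

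\subsection{Sobolev coefficients}

\begin{theorem}\label{t:Sob}
Let $(p,q)$ be $d$-admissible with $p<\infty$, and let $X=W^{d,p}$. If $\sa\in X(I,\Hyp(d))$, then $\la=\sol(\sa)$ belongs to $W^{1,q}_{\loc}(I)$ and
\begin{equation}\label{e:S1}
\int_{\frac12I}|\la'|^q\le C(d,p,q)\,|I|^{1-q}\,[\sa]_{X,I}^q .
\end{equation}
If $I=(-1,1)$ and $|\sa|\le R$, then
\begin{equation}\label{e:S2}
\int_{\frac12I}|\la'|^q\le C(d,p,q,R)\Big(1+\int_I|\sa^{(d)}|^p\Big).
\end{equation}
\end{theorem}

\begin{proof}
To prove \eqref{e:S1}, normalize to $I=(-1,1)$ and $[\sa]_{X,I}\le1$. Since $|a_1'|\lesssim1$, we may pass to Tschirnhausen form, keeping $[\sa]_{X,I}\lesssim1$.

Let $\Omega=\{x\in\frac12I:\ga(x)>0\}$. By Lemma~\ref{l:split} and Theorem~\ref{t:Br} in degrees $<d$, the map $\la$ is locally Lipschitz on $\Omega$. It suffices to show that $\int_\Omega|\la'|^q\lesssim1$. Indeed, $\la$ is continuous and vanishes on $\frac12I\setminus\Omega$. Summing over the components of $\Omega$ then gives $\la(y)-\la(x)=\int_{(x,y)\cap\Omega}\la'$ for $x<y$ in $\frac12I$.

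\emph{The case $d=2$.} Here $|\la'|=|\ga'|$, and we follow Glaeser's argument. Let $g=\ga^2$ and
\[
G:=4\|g\|_{L^\infty(I)}+2\mathcal M(g''\mathbf 1_I),
\]
where $\mathcal M$ is the centered Hardy--Littlewood maximal operator. For $x\in\Omega$ with $G(x)<\infty$ and $|t|\le\frac12$, Taylor's formula gives
\[
0\le g(x+t)\le g(x)+tg'(x)+t^2G(x).
\]
The choice $t=\pm(g(x)/G(x))^{1/2}$ yields $|g'|\le2(gG)^{1/2}$, that is, $|\ga'|\le G^{1/2}$. If $p>1$, the maximal theorem bounds $G^{1/2}$ in $L^{2p}(I)$. If $p=1$, the weak type inequality bounds it in $L^q(I)$ for $q<2$.

\emph{The case $d\ge3$.} It is enough to treat $q=dp$. Now $\ga^2=-2a_2$ is bounded in $\cC^2$. By Theorem~\ref{t:Br} for $Z^2-\ga^2$, the function $\ga$ is Lipschitz on $\frac34I$ with constant $\lesssim1$. So there is $c_0>0$ such that $c_0\ga$ is $\frac12$-Lipschitz on $\frac34I$ and, for all $x\in\Omega$,
\[
I_x:=I(x,c_0\ga(x))\subseteq\tfrac34I\qquad\text{and}\qquad\tfrac12\ga(x)\le\ga\le2\ga(x)\ \text{ on }I_x .
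\]
Fix $x\in\Omega$ and put
\[
\hat a_j(y):=\ga(x)^{-j}a_j(x+c_0\ga(x)y),\qquad y\in(-1,1).
\]
The root vector $\hat\la$ of $\hat\sa$ satisfies $\frac12\le|\hat\la|\le2$.

Suppose that $J\subseteq(-1,1)$ and $|J|^{dp-1}\int_J|\hat\sa^{(d)}|^p\le1$. Then $[\hat\sa]_{X,J}\lesssim1$ by \eqref{e:size}. Lemma~\ref{l:split} and Theorem~\ref{t:Br} in degrees $<d$ give $|\hat\la'|\lesssim|J|^{-1}$ on $cJ$, for a fixed $c>0$. Hence $\int_{cJ}|\hat\la'|^{dp}\lesssim|J|^{1-dp}$. By Lemma~\ref{l:lin} with $\kappa=dp$,
\[
\int_{-1/2}^{1/2}|\hat\la'|^{dp}\lesssim1+\int_{-1}^1|\hat\sa^{(d)}|^p .
\]
At corresponding points, $\hat\la'=c_0\la'$ and $\hat a_j^{(d)}=c_0^d\ga(x)^{d-j}a_j^{(d)}$. Since $\ga(x)\lesssim1$, we obtain
\[
\int_{\frac12I_x}|\la'|^{dp}\lesssim\int_{I_x}\big(1+|\sa^{(d)}|^p\big).
\]
Summing with Lemma~\ref{l:cover} gives $\int_\Omega|\la'|^{dp}\lesssim1$. This proves \eqref{e:S1}. Applied on subintervals, it shows that $\la\in W^{1,q}_{\loc}(I)$.

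To prove \eqref{e:S2}, let $J\subseteq I$ satisfy $|J|^{dp-1}\int_J|\sa^{(d)}|^p\le1$. Then $[\sa]_{X,J}\lesssim1$ by \eqref{e:int}. So \eqref{e:S1} gives $\int_{\frac12J}|\la'|^q\lesssim|J|^{1-q}\lesssim|J|^{1-dp}$, and Lemma~\ref{l:lin} applies again.
\end{proof}

\subsection{Almost constant coefficients}

\begin{lemma}\label{l:osc}
Let $X=\cC^s$ with $s\ge d$. Let $\sa\in X(I,\Hyp(d))$ satisfy $\|\sa\|_{X,I}\le M$ and $\|\sa-\sfc\|_{X,I}\le\ep$ for some constant vector $\sfc\in\R^d$. Then
\[
|\sol(\sa)'|\lesssim\ep^{1/d}\,|I|^{-1}\quad\text{on }\tfrac12I .
\]
\end{lemma}

\begin{proof}
We use induction on $d$, with $s$ fixed. The case $d=1$ is clear. Let $d\ge2$ and $I=(-1,1)$. By Theorem~\ref{t:Br}, we may assume $0<\ep\le1$. Since $|a_1'|\lesssim\ep$, Lemma~\ref{l:comp} allows us to assume that $\sa$ is in Tschirnhausen form and $\|\sa-\sa(0)\|_{X,I}\lesssim\ep$. Let $\ga_0=\ga(0)\lesssim1$, and let $L\ge1$ be a large constant.

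If $\ga_0\le L\ep^{1/d}$, then $\|a_j\|_{X,I}\lesssim\ga_0^j+\ep\lesssim\ep^{j/d}$, and Theorem~\ref{t:Br} gives the claim.

Otherwise, divide the roots by $\ga_0$. The new curve $\hat\sa$ satisfies
\[
\|\hat\sa-\hat\sa(0)\|_{X,I}\lesssim\ep_1:=\ep\ga_0^{-d}\le L^{-d},
\]
with a constant independent of $L$. If $L$ is large, \eqref{e:gap} and \eqref{e:Ost} show that one gap of $\hat\sa$ is at least $\frac12d^{-3/2}$ on all of $I$. By Lemmas~\ref{l:Psi} and~\ref{l:comp}, $\hat\sa$ splits into two factors that satisfy the hypothesis with $C\ep_1$ in place of $\ep$. The induction hypothesis gives $|\sol(\sa)'|\lesssim\ga_0\ep_1^{1/(d-1)}\le\ga_0\ep_1^{1/d}=\ep^{1/d}$.
\end{proof}

\subsection{Almost linear roots}

Around a point where all roots nearly meet, they are close to linear functions over a long range of scales. The proof is a quantitative use of the substitution $Z\mapsto yZ$ from \cite{AKLM}.

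\begin{lemma}\label{l:neck}
Let $X=\cC^s$ with $s>d\ge2$, and put $\beta=\min\{1,s-d\}$. Let $\sa\in X((-2,2),\Hyp_T(d))$ have norm at most $M$, and let $\la=\sol(\sa)$. If $0<t\le1$ and $\ga(0)\le t$, then
\[
\Big|\la'(y)-\frac{\la(y)}y\Big|\lesssim\Big(\frac t{|y|}+|y|^\beta\Big)^{1/d}\qquad\text{for }t\le|y|\le1 .
\]
\end{lemma}

\begin{proof}
By Theorem~\ref{t:Br}, $\ga\lesssim t$ on $I(0,t)$. By \eqref{e:int}, $\|a_j\|_{X,I(0,t)}\lesssim t^j+t^s\lesssim t^j$. Hence
\[
|a_j^{(i)}(0)|\lesssim t^{j-i}\qquad(0\le i\le j).
\]
By symmetry, it suffices to consider $y>0$. Let $t\le h\le1$, $J=(\frac h2,\frac{3h}2)$, and $\ep=t/h+h^\beta\le2$. Put $c_j=a_j^{(j)}(0)/j!$.

Since $a_j^{(j)}$ is $\beta$-H\"older, Taylor's formula gives
\[
|a_j(y)-c_jy^j|\lesssim th^{j-1}+h^{j+\beta}=h^j\ep\quad\text{on }J .
\]
Moreover, $|a_j-c_jy^j|_{X,J}=|a_j|_{X,J}\lesssim h^s\le h^j\ep$, because $j\le d<s$. By \eqref{e:int} and the algebra property, $\|y^{-j}a_j-c_j\|_{X,J}\lesssim\ep$.

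The hyperbolic polynomial with coefficients $y^{-j}a_j(y)$ has the ordered roots $\la(y)/y$. Lemma~\ref{l:osc} gives $|(\la/y)'|\lesssim\ep^{1/d}/h$ on $\frac12J$. Finally, $\la'-\la/y=y\,(\la/y)'$.
\end{proof}

\section{Proofs of the main technical results}\label{s:tech}

\subsection{Continuity in one parameter}

\begin{theorem}\label{t:cont}
Let $(p,q)$ be $d$-admissible with $p<\infty$, and let $I$ be a bounded open interval. If $\sa_n\to\sa$ in $W^{d,p}(I,\Hyp(d))$, then $\sol(\sa_n)'\to\sol(\sa)'$ in $L^q_{\loc}(I)$.
\end{theorem}

\begin{proof}
We use induction on $d\ge2$. Put $X=W^{d,p}$, $\la_n=\sol(\sa_n)$, and $\la=\sol(\sa)$. The first coefficients converge in $C^1$. So, by Lemma~\ref{l:comp}, we may assume that all polynomials are in Tschirnhausen form.

\emph{Step 1: points where $\ga>0$.} Let $\ga(x)>0$. By \eqref{e:gap} and uniform convergence, there is an interval $J\ni x$ on which one fixed gap of $\sa$, and of $\sa_n$ for large $n$, is bounded below. By Lemmas~\ref{l:Psi} and~\ref{l:comp}, these curves split on $J$, and the factors converge in $W^{d,p}(J)$, hence in $C^{d-1}(\overline J)$.

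For a factor of degree $1$, the derivatives of the roots converge uniformly. For a factor of degree $e$ with $2\le e<d$, we apply the induction hypothesis with the $e$-admissible pair $(\max\{2,q\},q)$. Thus $\la_n'\to\la'$ in $L^q$ on each compact subset of $\{\ga>0\}$.

\emph{Step 2: the zero set of $\ga$.} Fix a compact interval $I_0\subseteq I$. Let $N=\{x\in I_0:\ga(x)=0\}$, and let $N_h$ be its open $h$-neighborhood. For small $h>0$, choose a maximal set of points $x_i\in N$ with mutual distances at least $h/2$, and put $I_i=I(x_i,h)\subseteq I$. The intervals $\frac12I_i$ cover $N$. The $I_i$ lie in $N_h$ and have bounded overlap.

We apply Step 1 on the compact set $I_0\setminus\bigcup_i\frac12I_i$, and \eqref{e:S1} on each $I_i$. Since $[\sa_n]_{X,I_i}\to[\sa]_{X,I_i}$, we obtain
\begin{equation}\label{e:limsup}
\limsup_{n\to\infty}\int_{I_0}|\la_n'-\la'|^q\lesssim\sum_ih^{1-q}\,[\sa]_{X,I_i}^q .
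\end{equation}
We estimate the right side by \eqref{e:size}. Since $\la(x_i)=0$,
\[
\sup_{I_i}\ga\le\int_{I_i}|\la'|\lesssim h^{1-1/q}\|\la'\|_{L^q(I_i)} .
\]
For small $h$ we have $|a_j|_{X,I_i}\le1$ for all $i,j$, and therefore
\[
\max_j|a_j|_{X,I_i}^{1/j}\lesssim h^{1-\frac1{dp}}\Big(\int_{I_i}|\sa^{(d)}|^p\Big)^{\frac1{dp}} .
\]
Note that $\sum_ih\lesssim|I|$ and $q\le dp$. By H\"older's inequality for sums, the right side of \eqref{e:limsup} is at most a constant times
\[
\int_{N_h}|\la'|^q+|I|^{1-\frac q{dp}}\Big(\int_{N_h}|\sa^{(d)}|^p\Big)^{\frac q{dp}} .
\]
As $h\to0$, the sets $N_h$ decrease to $N$. The derivative of an absolutely continuous function vanishes almost everywhere on its zero set. Since $\la=0$ and $\sa=0$ on $N$, it follows that $\la'=0$ and, by iteration, $\sa^{(d)}=0$ almost everywhere on $N$. So the last display tends to $0$.
\end{proof}

\subsection{An interpolation inequality for the roots}

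In the rest of this section, $X=\cC^s$.

\begin{theorem}\label{t:interp}
Let $d\ge1$, $s>d$, and $s/(s-d)\le q<\infty$. Let $\sa,\sfb\in X(I,\Hyp(d))$ have size at most $A$. If $\la=\sol(\sa)$ and $\mu=\sol(\sfb)$ satisfy $|\la-\mu|\le\eta$ on $I$, then
\[
\int_{\frac12I}|\la'-\mu'|^q\le C(d,s,q)\Big(\frac A{|I|}\Big)^{q-1}\eta .
\]
\end{theorem}

By Theorem~\ref{t:Br}, $|\la'-\mu'|\lesssim A/|I|$ on $\frac12I$. So it suffices to treat the smallest value of $q$, and we fix
\[
q=\frac s{s-d},\qquad r=\frac sd>1,\qquad\text{so that}\qquad(r-1)q=r .
\]
The proof is by induction on $d$, with $s$ fixed.

We will use the following consequence of \eqref{e:size}. Suppose that $\sa,\sfb$ are in Tschirnhausen form and have norm $\lesssim1$ on an interval of length $\approx1$, and that $|\la-\mu|\le\eta$ there. With $\ga=|\la|$, every subinterval $J$ satisfies
\begin{equation}\label{e:star}
[\sa]_{X,J}+[\sfb]_{X,J}\lesssim\sup_J\ga+\eta+|J|^r .
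\end{equation}

\subsection{The nondegenerate case}

\begin{lemma}\label{l:nondeg}
Let $d\ge2$, and assume Theorem~\ref{t:interp} in all degrees $<d$. Let $\sa,\sfb\in X((-4,4),\Hyp_T(d))$ have norm at most $M$, and let $|\la-\mu|\le\eta$ on $(-4,4)$, where $0<\eta\le1$. Suppose that $g=\ga^2$ satisfies $|g^{(k)}|\ge M^{-1}$ on $(-1,1)$ for some integer $0\le k<2r$. Then
\[
\int_{-1}^1|\la'-\mu'|^q\lesssim\eta .
\]
\end{lemma}

\begin{proof}
By Theorem~\ref{t:Br}, the functions $\la,\mu,\ga$ are Lipschitz on $(-3,3)$ with constants $\lesssim1$. Since $g=-2a_2$ and $k<2r\le s$, Lemma~\ref{l:Rolle} applies to $g$. Let $\Sigma$ and $\de\le1$ be as in that lemma. For $x\in(-1,1)$, put
\[
A(x):=\ga(x)+\eta,\qquad t(x):=\de(x)+A(x)\lesssim1 .
\]
In lower degree we have the smaller exponent
\[
q_*:=\frac s{s-d+1}<q
\]
at our disposal.

\emph{Step 1: there is $c>0$ such that}
\begin{equation}\label{e:local}
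\int_{I(x,ct(x))}|\la'-\mu'|^{q_*}\lesssim\eta\qquad\text{for all }x\in(-1,1).
\end{equation}
Let $J=I(x,c_0t(x))$, where $c_0\le\frac14$ is so small that $J\subseteq(-2,2)$. We claim that
\begin{equation}\label{e:sizeJ}
[\sa]_{X,J}+[\sfb]_{X,J}\lesssim A(x).
\end{equation}
If $\de(x)\ge A(x)$, then $J\subseteq I(x,\frac12\de(x))$. Lemma~\ref{l:Rolle} gives $\ga\lesssim\ga(x)$ on $J$, and $|J|^r\le\de(x)^r\le\de(x)^{k/2}\lesssim\ga(x)$. If $\de(x)<A(x)$, then $|J|\le A(x)$. So $\ga\lesssim A(x)$ on $J$ by the Lipschitz bound, and $|J|^r\lesssim A(x)$. In both cases, \eqref{e:star} gives \eqref{e:sizeJ}.

Let $c_1>0$ be a small constant. Suppose first that $\eta\le c_1\ga(x)$. By \eqref{e:sizeJ} and Lemma~\ref{l:split}, the curves $\sa$ and $\sfb$ split on $c_1J$ with the same degrees, into factors of size $\lesssim A(x)$. The root vectors of corresponding factors differ by at most $\eta$. As $q_*\ge s/(s-e)$ for $e<d$, the induction hypothesis gives
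\[
\int_{\frac{c_1}2J}|\la'-\mu'|^{q_*}\lesssim\Big(\frac{A(x)}{t(x)}\Big)^{q_*-1}\eta\le\eta .
\]
If $\eta>c_1\ga(x)$, then $A(x)\lesssim\eta$. Theorem~\ref{t:Br} gives $|\la'|+|\mu'|\lesssim\eta/t(x)$ on $\frac12J$. The integral over $\frac12J$ is then $\lesssim t(x)(\eta/t(x))^{q_*}\le\eta$. This proves \eqref{e:local}.

\emph{Step 2: summation.} The cardinality of $\Sigma$ is bounded. So it suffices to fix $x_0\in\Sigma$ and to estimate the integral over
\[
V:=\{x\in(-1,1):\de(x)=|x-x_0|\}.
\]
Let $t_0=\ga(x_0)+\eta$. Since $\ga$ is Lipschitz, $t(x)\approx|x-x_0|+t_0$ on $V$. Decompose $V$ into the sets
\begin{align*}
V_0&=\{x\in V:|x-x_0|<t_0\},\\
V_n&=\{x\in V:2^{n-1}t_0\le|x-x_0|<2^nt_0\},\qquad n\ge1 .
\end{align*}
Each $V_n$ has diameter at most $2^{n+1}t_0$, and $t\gtrsim2^nt_0$ on it. So it is covered by a bounded number of the intervals in \eqref{e:local}, and
\begin{equation}\label{e:Vn}
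\int_{V_n}|\la'-\mu'|^{q_*}\lesssim\eta\qquad(n\ge0).
\end{equation}

On $V_0$ we use $|\la'-\mu'|\lesssim1$. Now let $n\ge1$ and $V_n\ne\emptyset$, so that $2^{n-1}t_0\le1$. Since $|\la(x_0)|,|\mu(x_0)|\le t_0$, Lemma~\ref{l:neck}, centered at $x_0$, applies to both $\sa$ and $\sfb$. For $x\in V_n$, it gives
\[
|\la'(x)-\mu'(x)|\lesssim\frac{|\la(x)-\mu(x)|}{|x-x_0|}+\big(2^{-n}+(2^nt_0)^\beta\big)^{1/d}
\lesssim\big(2^{-n}+(2^nt_0)^\beta\big)^{1/d},
\]
where we used $\eta\le t_0$. Together with \eqref{e:Vn}, this yields
\[
\int_V|\la'-\mu'|^q\lesssim\eta+\eta\sum_{n\ge1,\ 2^nt_0\le2}\big(2^{-n}+(2^nt_0)^\beta\big)^{(q-q_*)/d}\lesssim\eta ,
\]
because the sum is dominated by two geometric series.
\end{proof}

\subsection{Proof of Theorem~\ref{t:interp}}

Normalize to $I=(-1,1)$ and $A=1$. By Theorem~\ref{t:Br}, we may assume $0<\eta\le1$.

The function $f=a_1-b_1$ satisfies $|f|\lesssim\eta$ and $\|f\|_{X,I}\lesssim1$. By \eqref{e:int} on intervals of length $\eta^{1/s}$, we have $|f'|\lesssim\eta^{1-1/s}$. Hence $|f'|^q\lesssim\eta$. This proves the theorem for $d=1$. For $d\ge2$, it allows us to pass to Tschirnhausen form, which does not increase $|\la-\mu|$.

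The function $g=\ga^2=-2a_2$ is bounded in $\cC^{2r}$, since $2r\le s$. For $|x|\le\frac12$, put
\[
h=h(x):=\max\Big\{\eta^{1/r},\ \max_{0\le k<2r}|g^{(k)}(x)|^{1/(2r-k)}\Big\}\lesssim1 .
\]
Radii of this kind are used in Bony's work on sums of squares \cite{Bo}. By Taylor's formula, for $0\le k<2r$ and $y\in I$,
\[
|g^{(k)}(y)-g^{(k)}(x)|\lesssim\sum_{k<i<2r}h^{2r-i}|y-x|^{i-k}+|y-x|^{2r-k}.
\]
So there is $c>0$, independent of $x$, such that $I_x:=I(x,ch)\subseteq I$ and
\begin{equation}\label{e:slow}
|g^{(k)}-g^{(k)}(x)|\le\tfrac12h^{2r-k}\quad\text{on }I_x\qquad(0\le k<2r).
\end{equation}
In particular, $\ga\lesssim h^r$ on $I_x$. By \eqref{e:star}, both $\sa$ and $\sfb$ have size $\lesssim h^r$ on $I_x$. We claim that
\begin{equation}\label{e:piece}
\int_{\frac14I_x}|\la'-\mu'|^q\lesssim\eta\,h .
\end{equation}

If $h=\eta^{1/r}$, then Theorem~\ref{t:Br} gives $|\la'|+|\mu'|\lesssim h^{r-1}$ on $\frac14I_x$. The integral is $\lesssim h\cdot h^{(r-1)q}=h^{1+r}=\eta h$.

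Otherwise, $|g^{(k)}(x)|=h^{2r-k}$ for some $k<2r$. By \eqref{e:slow}, $|g^{(k)}|\ge\frac12h^{2r-k}$ on $I_x$. Rescale $I_x$ to $(-4,4)$ and divide the roots by $h^r$. The new curves satisfy the assumptions of Lemma~\ref{l:nondeg}, with $M\lesssim1$ and with $\eta h^{-r}\le1$ in place of $\eta$. Scaling back, the integral is $\lesssim h^{1+(r-1)q}\,\eta h^{-r}=\eta h$. This proves \eqref{e:piece}.

Finally, cover $[-\frac12,\frac12]$ by a minimal finite family of the intervals $\frac14I_x$. No point lies in more than two of them, so their total length is at most $4$. Summing \eqref{e:piece} completes the proof.\qed

\section{Proofs of the main results}\label{s:main}

\subsection{Proof of Theorem~\ref{t:A} and Corollary~\ref{c:Lip}}

Let $(p,q)$ be $d$-admissible. If $p=\infty$, we replace it by $\max\{2,q\}$. So we may assume $p<\infty$. By a finite covering and rescaling, it suffices to work on $Q=(-1,1)^m\Subset U$ and to prove the assertions on $\frac12Q$. Write $x=(x_1,x')$.

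Let $\sa\in W^{d,p}(Q,K)$ and $\la=\sol(\sa)$. For almost every $x'$, the curve $\sa(\cdot,x')$ has a representative in $W^{d,p}((-1,1),K)$, with $d$-th derivative $\partial_1^d\sa(\cdot,x')$. Integrate \eqref{e:S2} over $x'$, and do the same in the other coordinate directions. The characterization of Sobolev functions by absolute continuity on lines gives $\la\in W^{1,q}(\frac12Q)$ and \eqref{e:A}. In particular, $\sol$ is bounded.

Now let $\sa_n\to\sa$ in $W^{d,p}(Q,K)$, and put $\la_n=\sol(\sa_n)$. By \eqref{e:Ost} and $q\le dp$, we have $\la_n\to\la$ in $L^q(Q)$. For the derivatives, it suffices to find a convergent subsequence in every subsequence. So we may assume $\sum_n\|\sa_n-\sa\|_{W^{d,p}(Q)}^p<\infty$. Then $\sa_n(\cdot,x')\to\sa(\cdot,x')$ in $W^{d,p}((-1,1))$ for almost every $x'$. By Theorem~\ref{t:cont},
\[
D_n(x'):=\int_{-1/2}^{1/2}|\partial_1\la_n-\partial_1\la|^q\,dx_1\to0
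\]
for these $x'$. By \eqref{e:S2},
\[
D_n(x')\lesssim1+\int_{-1}^1\Big(|\partial_1^d\sa|^p+\sum_i|\partial_1^d(\sa_i-\sa)|^p\Big)\,dx_1 ,
\]
and the right side is integrable in $x'$. Dominated convergence gives $\partial_1\la_n\to\partial_1\la$ in $L^q(\frac12Q)$. The other partial derivatives are treated in the same way.

If $(p,q)$ is not $d$-admissible, we use Example~\ref{x:1} for $dp<q<\infty$, Example~\ref{x:2} for $(d,p,q)=(2,1,2)$, and Example~\ref{x:3} for $q=\infty$.

Corollary~\ref{c:Lip} is the case $p=\infty$, since a convergent sequence in $C^{d-1,1}(U,\Hyp(d))$ locally takes its values in a compact set.\qed

\begin{remark}\label{r:unb}
Let $dp<m$, and let $\beta>0$ be slightly smaller than $m/p-d$. Then $Z^{d-1}(Z-|x|^{-\beta})$ has coefficients in $W^{d,p}_{\loc}(\R^m)$. Its largest root is not in $W^{1,dp}_{\loc}$, because $(\beta+1)dp>m$. So the compactness of $K$ cannot simply be dropped.
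\end{remark}

\subsection{Proof of Theorem~\ref{t:B}}

Let $\la=\sol(\sa)$, $\mu=\sol(\sfb)$, and $\eta=\|\la-\mu\|_{L^\infty(U_1)}\lesssim1$. Cover $\overline U_0$ by finitely many cubes $Q$ with $2Q\subseteq U_1$. Note that $1/\theta=\max\{q,s/(s-d)\}$. We apply Theorem~\ref{t:interp}, with this exponent, on the segments in $2Q$ parallel to the axes. By Fubini's theorem,
\[
\int_Q|\nabla\la-\nabla\mu|^{1/\theta}\lesssim\eta .
\]
By H\"older's inequality, $\|\la-\mu\|_{W^{1,q}(U_0)}\lesssim\eta+\eta^\theta\lesssim\eta^\theta$. The second inequality in \eqref{e:B} follows from \eqref{e:Ost}. This proves (1).

In one of Examples~\ref{x:3} and~\ref{x:4}, the $W^{1,q}$ distance of the roots is $\gtrsim\ep^\theta$. Their uniform distance is $O(\ep)$, and the distance of the coefficients is $O(\ep^d)$ in every $C^k$ norm. This proves (2). Example~\ref{x:4} with $s=d$ proves (3).\qed

\section{Applications}\label{s:app}

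In this section, $s,q,\theta,U_0,U_1$ are as in Theorem~\ref{t:B}(1).

\subsection{Fractional Sobolev spaces}

\begin{corollary}
Let $\sa,\sfb$ be as in Theorem~\ref{t:B}(1), and let $0<\sigma<\theta$. Then $\sol(\sa)\in W^{1+\sigma,q}(U_0)$ and
\[
\|\sol(\sa)-\sol(\sfb)\|_{W^{1+\sigma,q}(U_0)}\le C\,\|\sa-\sfb\|_{L^\infty(U_1)}^{(\theta-\sigma)/d}.
\]
\end{corollary}

\begin{proof}
Apply the first inequality in \eqref{e:B} to $\sa$ and $\sa(\cdot+h)$, on a slightly smaller $U_1$. Since $\la=\sol(\sa)$ is locally Lipschitz, we get $\|\nabla\la(\cdot+h)-\nabla\la\|_{L^q(U_0)}\lesssim|h|^\theta$ for small $h$. This gives the first assertion.

Let $f=\sol(\sa)-\sol(\sfb)$ and $\eta=\|f\|_{L^\infty(U_1)}$. The bound just proved and \eqref{e:B} give
\[
\|\nabla f(\cdot+h)-\nabla f\|_{L^q(U_0\cap(U_0-h))}\lesssim\min\{|h|,\eta\}^\theta\qquad(h\in\R^m).
\]
Integrate the $q$-th power against $|h|^{-m-\sigma q}\,dh$. The Gagliardo seminorm of $\nabla f$ is therefore $\lesssim\eta^{\theta-\sigma}$, and \eqref{e:Ost} finishes the proof.
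\end{proof}

For $q>1$ and $s\ge dq/(q-1)$, the range is $\sigma<1/q$. It cannot be enlarged, since $|x|\notin W^{1+1/q,q}_{\loc}(\R)$.

\subsection{The area of the graphs}

Let $\mathcal A_j(\sa)=\int_{U_0}(1+|\nabla\sol(\sa)_j|^2)^{1/2}$ be the area of the graph of the $j$-th root over $U_0$. The integrand is a $1$-Lipschitz function of the gradient. So the case $q=1$ of the two main theorems gives the following extension of the continuity of the area proved in \cite[Section 7.2]{PR24a}.

\begin{corollary}
For compact $K\subseteq\Hyp(d)$, the functional $\mathcal A_j$ is continuous on $W^{d,1}_{\loc}(U,K)$. On bounded subsets of $\cC^s(U,\Hyp(d))$ with $s>d$,
\[
|\mathcal A_j(\sa)-\mathcal A_j(\sfb)|\le C\,\|\sa-\sfb\|_{L^\infty(U_1)}^{1/d-1/s}.
\]
\end{corollary}

\subsection{Hermitian matrices}

Let $\mathcal E(A)$ be the vector of increasingly ordered eigenvalues of a family $A$ of Hermitian $d\times d$ matrices. The continuity of $\mathcal E$ on $W^{1,q}$ was proved in \cite{PR26a}, and \cite[Section 1.3]{PR26a} asks for effective moduli on compact subsets.

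\begin{corollary}
If $A$ and $B$ lie in a bounded set of Hermitian families of class $\cC^s$ on $U$, where $s>d$, then
\[
\|\mathcal E(A)-\mathcal E(B)\|_{W^{1,q}(U_0)}\le C\,\|A-B\|_{L^\infty(U_1)}^\theta .
\]
\end{corollary}

\begin{proof}
Apply the first inequality in \eqref{e:B} to the characteristic polynomials. Then use Weyl's inequality $\max_j|\mathcal E(A)_j-\mathcal E(B)_j|\le\|A-B\|$, where the norm is the operator norm.
\end{proof}

For $q>1$ and $s\ge dq/(q-1)$, the exponent is $1/q$. This is best possible, by the avoided crossing discussed in \cite[Section 1.3]{PR26a}. We do not claim optimality for smaller $s$, and the corollary does not cover the matrices of class $C^{1,\beta}$ that are singled out there.

\section{Restricted multiplicity}\label{s:mult}

As in \cite[Section 8]{PR24a}, fewer derivatives suffice if the roots have small multiplicity.

\begin{corollary}
Let $2\le k\le d$, and let $(p,q)$ be $k$-admissible. Let $I$ be an open interval and $\sa_n\to\sa$ in $W^{k,p}_{\loc}(I,\Hyp(d))$. Assume that no root of $P_{\sa(x)}$, $x\in I$, has multiplicity larger than $k$. Then, for each interval $I_0\Subset I$, the maps $\sol(\sa)$ and $\sol(\sa_n)$, $n$ large, belong to $W^{1,q}(I_0)$, and $\sol(\sa_n)\to\sol(\sa)$ in this space.
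\end{corollary}

\begin{proof}
We may assume $p<\infty$. The convergence $\sa_n\to\sa$ is locally uniform. So, near each point and for large $n$, repeated use of Lemma~\ref{l:Psi} splits $\sa$ and $\sa_n$ simultaneously into factors of degree at most $k$. By Lemma~\ref{l:comp}, the factors converge in $W^{k,p}$, hence in $C^{k-1}$. Factors of degree $1$ need no further argument. Apply Theorem~\ref{t:A} with the pair $(p,q)$ to the factors of degree $k$, and with the pair $(\max\{2,q\},q)$ to the remaining ones. Finitely many such neighborhoods cover $\overline I_0$.
\end{proof}

\end{document}
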